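# Rigidity and sharp stability for three travel time problems without simplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the broken scattering relation determines every compact Riemannian manifold with boundary of dimension $n\ge2$. For surfaces this was known only for simple metrics. If the boundary is strictly convex, data on any open subset of it suffice. We then show that travel time data, travel time difference data and the broken scattering relation each determine an arbitrary compact manifold with Hölder stability of every exponent below one, under smooth a priori bounds. This is optimal. For simple metrics we prove Lipschitz stability for the broken scattering relation.

## 1. Introduction

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$, with interior $M^\circ$ and boundary $\Sigma\neq\emptyset$. Its inradius is $\max_x d(x,\Sigma)$. Put $r_x=d(x,\cdot)|_\Sigma$. The *travel time data* and *travel time difference data* are the unlabelled sets
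$$\{r_x:x\in M\}\subset C(\Sigma),\qquad \{\tfrac12(r_x(z)-r_x(z')):x\in M\}\subset C(\Sigma\times\Sigma).$$

Let $B\Sigma=\{(z,\eta)\in T^*\Sigma:|\eta|<1\}$. For $v=(z,\eta)\in B\Sigma$, let $\gamma_v$ be the inward unit speed geodesic from $z$ with $\dot\gamma_v(0)^\flat|_{T\Sigma}=\eta$. The *broken scattering relation* is
$$\mathcal B=\{(v,w,s+t):\ s,t>0,\ \gamma_v(s)=\gamma_w(t),\ \gamma_v((0,s])\cup\gamma_w((0,t])\subset M^\circ\}.$$
This is the relation of [ILS], written with covectors so that the boundary metric need not be given.

### Previous results

**Broken scattering.** Kurylev, Lassas and Uhlmann [KLU] proved that the full relation determines $(M,g)$ when $n\ge3$. Their proof uses a dimension count that fails for surfaces. Ilmavirta, Liu and Saksala [ILS] covered $n=2$ for simple metrics. The Finsler version [dHILS] also requires $n\ge3$, and the recent variant in [UZ] is developed for non-trapping three-dimensional media. I know of no earlier result for general surfaces or for data on a small part of the boundary, and of no stability estimate.

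**Travel times.** Uniqueness is classical [KKL1]. Katsuda, Kurylev and Lassas [KKL2] proved Gromov–Hausdorff stability under geometric bounds, with a fixed small Hölder exponent; see also [BILL, Theorem 5.7]. Lipschitz stability was proved in [ILS] for simple metrics. It was extended in [IKLSS] to spaces for which $x\mapsto r_x$ is a local isometry.

**Travel time differences.** Ivanov [I2] proved uniqueness in general. Stability was known without a modulus for interior observation sets [I1], and with a Lipschitz modulus for simple metrics [ILS].

### New results

**Theorem 1 (rigidity).** Let $(M_1,g_1)$ and $(M_2,g_2)$ have dimension $n\ge2$, and let their boundaries share a nonempty open subset $\Gamma$. Let $U\subset T^*\Gamma$ be an open set contained in both unit ball bundles, and let $0<T_0\le\infty$. Suppose that $\mathcal B_1$ and $\mathcal B_2$ agree in $U\times U\times(0,T_0)$.

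Let $W_i\subset M_i^\circ$ be the set of endpoints of segments $\gamma_v|_{[0,s]}$, with $v\in U$ and $0<s<T_0/2$, that have no conjugate points and do not return to the boundary. Then $W_1$ and $W_2$ are isometric. Moreover, there is an isometry $M_1\to M_2$ fixing $\Gamma$ in each of these cases:

* **(a)** $\Gamma=\partial M_1=\partial M_2$, the set $U$ is any neighbourhood of the zero section, and $T_0$ exceeds twice both inradii.
* **(b)** Both boundaries are strictly convex, $\Gamma$ is arbitrary, $U$ is the common unit ball bundle over $\Gamma$, and $T_0$ exceeds twice both diameters.

Trapped geodesics, conjugate points and arbitrary topology are allowed.

For two manifolds with the same boundary $\Sigma$, let $\delta_R$ and $\delta_D$ be the Hausdorff distances, in the supremum norm, between their travel time data and between their difference data. Note that $\delta_D\le\delta_R$.

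Fix $T_0<\infty$ and a Riemannian distance on $T^*\Sigma$, and use the maximum distance on triples. Let $\delta_B$ be the infimum of those $\delta$ such that every triple of either relation with total time less than $T_0$ lies within $\delta$ of the other relation. Thus $\delta_B$ is at most the Hausdorff distance of $\mathcal B_1$ and $\mathcal B_2$.

**Theorem 2 (stability).** Let $M_1,M_2$ have common boundary $\Sigma$. Let $\mathcal G_i$ be a $C^\infty$-compact set of metrics on $M_i$, all of inradius less than $T_0/2$. For every $m\in\mathbb N\cup\{0\}$ and $\theta\in(0,1)$ there are $C,\delta_0>0$ with the following property. If $g_i\in\mathcal G_i$, if $\delta$ is any one of $\delta_R,\delta_D,\delta_B$, and if $\delta\le\delta_0$, then there is a diffeomorphism $\Psi:M_1\to M_2$ fixing $\Sigma$ with
$$\|\Psi^*g_2-g_1\|_{C^m}\le C\delta^\theta .$$
In particular $d_{GH}((M_1,g_1),(M_2,g_2))\le C'\delta^\theta$.

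**Theorem 3 (sharpness).** Let $\omega$ be a nondecreasing function with $\omega(t)=O(t^\theta)$ as $t\to0$ for every $\theta<1$, for example $\omega(t)=t$. In every dimension $n\ge2$ there is a $C^\infty$-compact set of metrics on which no estimate
$$d_{GH}\le C\,\omega(\max(\delta_R,\delta_D,\delta_B))$$
holds. If the metrics are only bounded in $C^k$, the Hölder exponent cannot exceed $k/(k+1)$.

**Theorem 4 (simple metrics).** On a $C^\infty$-compact set of simple metrics on the disc, all of diameter less than $T_0/2$, we have $d_{GH}\le\delta_R\le C\delta_B$.

Theorem 2 assumes more a priori smoothness than [KKL2]. By Theorem 3 this is unavoidable for exponents near one. Its constants come from a compactness argument and are not explicit.

We borrow from [KLU] the idea of testing whether a family of geodesics focuses. The new ingredient is Lemma 6, which replaces their dimension count by a first variation identity along the whole family. Recovering a metric from an open set of unit covectors goes back to [KKL1]. Obtaining Hölder estimates by interpolation is standard in boundary rigidity [SU].

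## 2. Focusing families

Extend $(M,g)$ to a closed manifold $N$. For $p=(v,s)\in B\Sigma\times\mathbb R$ write
$$X(p)=\gamma_v(s),\qquad \xi(p)=\dot\gamma_v(s),\qquad p+c=(v,s+c).$$
The geodesics start transversally to $\Sigma$, so $(X,\xi)$ is a local diffeomorphism into the unit sphere bundle $SN$. Hence $X$ is a submersion. The first variation formula gives
$$\langle\xi,dX\rangle=\lambda,\qquad \lambda:=ds+\eta\,dz. \tag{1}$$
The form $\lambda$ is independent of the metric and invariant under $p\mapsto p+c$. A nonempty $(n-1)$-dimensional submanifold on which $\lambda$ vanishes is called *Legendrian*. By (1), the fibres of $X$ are Legendrian.

Put
$$\Omega=\{(v,s):s>0,\ \gamma_v((0,s])\subset M^\circ\},\qquad \hat\Omega=\{(v,s):s\ge0,\ \gamma_v([0,s])\subset M\}.$$
For $p=(v,s)$ and $q=(w,t)$ write $[p,q]=(v,w,s+t)$. Then
$$\mathcal B=\{[p,q]:p,q\in\Omega,\ X(p)=X(q)\}.$$
Define $\hat{\mathcal B}$ in the same way with $\hat\Omega$. It is closed in $B\Sigma\times B\Sigma\times\mathbb R$.

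Let $G$ consist of all $(v,0)$, together with all $(v,s)\in\Omega$ such that $s<T_0/2$ and $\gamma_v|_{[0,s]}$ has no conjugate points. It is open in $\{s\ge0\}$. Put $F_x=G\cap X^{-1}(x)$.

If $\dot p\ne0$ is tangent at $p$ to a fibre of $X$, then $J(c)=dX(p+c)\dot p$ is a nontrivial Jacobi field. Therefore
$$J(0)=0,\qquad J'(0)\ne0. \tag{2}$$
The absence of conjugate points gives the following fact.

**(F)** *If $A\subset F_x$ is nonempty and open, $A+c\subset\hat\Omega$, and $X$ is constant on $A+c$, then $c\ge0$.*

**Lemma 5.** Let $x\in M^\circ$.

(a) The normal geodesic to $x$ from a nearest boundary point $z$ has no conjugate points and is the unique shortest path from $z$ to $x$ in $N$.

(b) If $\Sigma$ is strictly convex and $\Gamma\subset\Sigma$ is nonempty and open, then some $z\in\Gamma$ is joined to $x$ by a minimizing geodesic without conjugate points.

*Proof.* (a) Prolong the geodesic beyond $z$ by a small length $\varepsilon$. Every path from the new endpoint to $x$ crosses $\Sigma$, so it has length at least $\varepsilon+d(x,\Sigma)$. Thus the prolonged geodesic still minimizes, which gives the claim.

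(b) Choose $\phi\in C^\infty(\Sigma)$ such that $r_x+\phi$ attains its minimum at a point $z\in\Gamma$. By strict convexity, a shortest path $\gamma$ from $z$ to $x$ is a geodesic meeting $\Sigma$ only at $z$, and transversally. It minimizes $\operatorname{length}(c)+\phi(c(0))$ among curves $c$ from $\Sigma$ to $x$. The second variation is therefore a nonnegative form
$$Q(Y,Y)=I(Y^\perp,Y^\perp)+b(Y(0),Y(0)),$$
where $I$ is the index form and $b$ is a symmetric form on $T_z\Sigma$.

Only the two endpoints of $\gamma$ could be conjugate. Let $J$ be a Jacobi field vanishing at both. Then $Q(J,J)=0$, so $0=Q(J,Y)=-\langle J'(0),Y(0)\rangle$ for all $Y(0)\in T_z\Sigma$. Also $J'(0)\perp\dot\gamma(0)$. Transversality gives $J'(0)=0$, so $J=0$. ∎

**Lemma 6 (focusing lemma).** Let $L,L'$ be Legendrian and let $I\subset\mathbb R$ be open. Suppose that for every $(p,q)\in L\times L'$ there is $f\in I$ with
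$$p+f,\ q-f\in\hat\Omega,\qquad X(p+f)=X(q-f). \tag{3}$$
Then there are nonempty open sets $A\subset L$, $A'\subset L'$ and a constant $c\in I$ such that $(A+c)\cup(A'-c)$ lies in $\hat\Omega$ and is mapped by $X$ to a single point.

For $I=\mathbb R$ the hypothesis says exactly that $[p,q]\in\hat{\mathcal B}$ for all $(p,q)\in L\times L'$.

*Proof.* Let $Z\subset L\times L'\times I$ be the set of solutions of (3). It is closed in this product, hence $\sigma$-compact. Write $\xi=\xi(p+f)$ and $\zeta=\xi(q-f)$.

First consider the part of $Z$ where $\xi+\zeta=0$. There $\gamma_w$ is the reverse of $\gamma_v$, started at one of its countably many transversal crossings of $\Sigma$. The map $q\mapsto w$ is an immersion on $L'$, because $\lambda(\partial_s)=1$. So for each $p$ only countably many $q$ occur. As $\dim L'\ge1$, this part of $Z$ projects to a countable union of compact sets with empty interior in $L\times L'$.

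Near any other point of $Z$, some coordinate of $X(p+f)-X(q-f)$ has nonzero $f$-derivative. So the rest of $Z$ is a countable union of compact sets, each contained in the graph of a smooth function $f(p,q)$. By Baire's theorem, the projection of one of them contains a product $A\times A'$ of nonempty connected open sets.

On $A\times A'$ put $y=X(p+f)=X(q-f)$ and differentiate in $q$. The first expression gives $d_qy=\xi\,d_qf$. The second, with (1) and $\lambda|_{L'}=0$, gives $\langle\zeta,d_qy\rangle=-d_qf$. Hence
$$(1+\langle\xi,\zeta\rangle)\,d_qf=0. \tag{4}$$
Since $\xi\ne-\zeta$, we get $d_qf=0$ and then $d_qy=0$. By symmetry $d_pf=0$ and $d_py=0$. ∎

## 3. Proof of Theorem 1

For later use, we prove the theorem under a weaker hypothesis:
$$\mathcal B_1\subset\hat{\mathcal B}_2\quad\text{and}\quad\mathcal B_2\subset\hat{\mathcal B}_1\qquad\text{within }U\times U\times(0,T_0). \tag{5}$$
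In this section $G_i$ denotes the set $G$ of $M_i$ intersected with $U\times(0,\infty)$, and $F_x=G_1\cap X_1^{-1}(x)$. Thus $W_i=X_i(G_i)$.

Let $S$ be the set of $v\in U$ whose geodesic in $N_2$ is somewhere tangent to $\partial M_2$. It is the projection of a $(2n-3)$-dimensional submanifold of $U\times\mathbb R$, so it is a null set in the $(2n-2)$-manifold $U$. By Fubini's theorem, for almost every $x\in W_1$ the points $(v,s)$ with $v\notin S$ are dense in $F_x$. Call such $x$ *generic*.

**Step 1: no early focusing in $M_2$.** *Let $x$ be generic and $A\subset F_x$ nonempty and open. If $A+c\subset\hat\Omega_2$ and $X_2$ is constant on $A+c$, then $c\ge0$.*

Suppose $c<0$. Take $p=(v,s)$ and $q=(w,t)$ in $A$ with $v,w\notin S$. By transversality, $\Omega_2$ coincides with $X_2^{-1}(M_2^\circ)$ near $p+c$ and near $q+c$. Since $X_2$ is a submersion, we may move the common endpoint into $M_2^\circ$ if necessary. This exhibits $[p+c,q+c]$ as a limit of triples of $\mathcal B_2$ in $U\times U\times(0,T_0)$. By (5) and closedness it lies in $\hat{\mathcal B}_1$. By density the same holds for all $p,q\in A$.

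Apply Lemma 6 in $M_1$ with $L=L'=A+c$. One of the two opposite shifts it provides is nonpositive. So there are a nonempty open $A_1\subset A$ and $c'\le c<0$ such that $A_1+c'\subset\hat\Omega_1$ and $X_1$ is constant on $A_1+c'$. This contradicts (F).

**Step 2: the map.** Let $x$ be generic, and let $L,L'$ be arbitrary nonempty open subsets of $F_x$. By (5), Lemma 6 applies to them in $M_2$. Step 1 shows that its constant satisfies both $c\ge0$ and $-c\ge0$. Hence $X_2(p)=X_2(q)\in M_2$ for a dense set of $(p,q)\in F_x\times F_x$, and so for all of them.

Generic points are dense and $X_1$ is a submersion, so the same holds for every $x\in W_1$. Therefore there is a smooth map $\Psi:W_1\to M_2$ with
$$\Psi\circ X_1=X_2\quad\text{on }G_1. \tag{6}$$

**Step 3: it is an isometry.** By (1) and (6),
$$\langle\xi_2,d\Psi\,dX_1\rangle_{g_2}=\lambda=\langle\xi_1,dX_1\rangle_{g_1}.$$
Since $dX_1$ is onto, $(d\Psi_x)^*\xi_2(p)^\flat=\xi_1(p)^\flat$ for all $p\in F_x$. The right sides fill an open subset of the unit sphere. So $(d\Psi_x)^*$ is invertible, and its inverse preserves norms on an open cone. Quadratic forms that agree on an open set are equal. Thus $\Psi$ is a local isometry. Its image is open in $N_2$ and therefore lies in $M_2^\circ$.

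If $(v,s)\in G_1$, then $(v,u)\in G_1$ for $0<u\le s$. So $\Psi$ carries the segment $\gamma_v^1((0,s])$ to $\gamma_v^2((0,s])$, and it preserves Jacobi fields and their norms. Hence $G_1\subset G_2$. By symmetry $G_1=G_2$, and the symmetric construction gives the inverse of $\Psi:W_1\to W_2$.

**Step 4: cases (a) and (b).** Lemma 5 gives $W_i=M_i^\circ$. The isometry extends to the metric completions $M_i$. It preserves the distance to the boundary, hence the nearby parallel hypersurfaces and their normal geodesics. So it is smooth up to the boundary in boundary normal coordinates. Letting $s\to0$ in (6) shows that it fixes $\Gamma$. ∎

## 4. Proof of Theorem 2

We use the following result of Ivanov [I2, Theorem 1 and Proposition 2.1].

> *The map sending a point to its distance difference function is a homeomorphism onto its image. Two complete connected Riemannian manifolds of dimension $n\ge2$ with a common nonempty boundary and equal difference data are isometric by an isometry fixing the boundary.*

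### 4.1. Reduction to sequences

Since $\delta_D\le\delta_R$, it suffices to treat $\delta_D$ and $\delta_B$. Suppose the theorem fails for some $m,\theta$. Then there are metrics $g_1^j,g_2^j$ with data distance $\delta_j\to0$ for which no $\Psi$ achieves the bound $j\delta_j^\theta$. We may assume $g_i^j\to g_i^\infty$ in $C^\infty$.

The two limits are isometric by a boundary fixing map. For $\delta_D$ this follows from Ivanov's theorem.

For $\delta_B$, the triples $(v,v,2s)$ with small $s$ show that the limits have the same $B\Sigma$. By transversality and the submersion property, each triple of $\mathcal B(g_1^\infty)$ with time less than $T_0$ is a limit of triples of $\mathcal B(g_1^j)$. It is therefore a limit of triples of $\mathcal B(g_2^j)$, and so lies in $\hat{\mathcal B}(g_2^\infty)$. With the symmetric statement this is (5), and Theorem 1(a) applies.

After pulling back, we may assume that $M_1=M_2=M$ and that both sequences converge to one metric $g$. Extend them to a closed manifold $N$, preserving the convergence.

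We now drop $j$ from the notation. Objects with index 1 or 2 depend on $j$, as does $\delta$. The objects $X,\xi,d,G,F_x,\hat\Omega$ refer to $g$. All statements concern large $j$.

For sequences of maps, written in local coordinates, let $u\approx u'$ mean that
$$\sup_K|u-u'|=O(\delta^\vartheta)\quad\text{for every compact }K\text{ and every }\vartheta\in(0,1).$$
The interpolation inequality $\|u\|_{C^l}\le C\|u\|_{C^0}^{1-l/k}\|u\|_{C^k}^{l/k}$ holds on balls and half-balls. It gives the rule:

**(D)** *A relation $\approx$ between $C^\infty$-bounded sequences may be differentiated any number of times.*

It is therefore enough to find boundary fixing diffeomorphisms $\Psi\to\mathrm{id}$ in $C^\infty$ with $\Psi^*g_2\approx g_1$.

### 4.2. Charts and focusing shifts

Let $p_0\in G$ and $x_0=X(p_0)$. Choose a map $a$ into $\mathbb R^{n-1}$, with $a(p_0)=0$, such that $(X,a)$ are coordinates near $p_0$. Then $(X_1,a)$ are also coordinates. Their inverses $p(x,a)$ converge in $C^\infty$ and satisfy $X_1(p(x,a))=x$.

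We restrict $a$ to a small ball and $x$ to a small coordinate ball or half-ball $V\subset M$ about $x_0$, and call $p(x,a)$ a *chart at $p_0$*. By transversality, $p(x,a)\in\Omega_1$ when $x\in M^\circ$, and its time component is zero when $x\in\Sigma$.

A *focusing shift* is a sequence of functions $c:V\to\mathbb R$, not necessarily continuous, that tends to zero uniformly and satisfies
$$X_2(p(x,a)+c(x))\approx X_2(p(x,0)+c(x)).$$

**Lemma 7.** In a sufficiently small chart there are smooth functions $\tilde c$, tending to $0$ in $C^\infty$, such that every focusing shift satisfies $c\approx\tilde c$. If a focusing shift exists, then $d\tilde c\approx0$, and the maps $\psi(x)=X_2(p(x,0)+\tilde c(x))$ satisfy $\psi^*g_2\approx g_1$.

*Proof.* Put $J(x,t)=\partial_{a_1}X_2(p(x,a)+t)|_{a=0}$. By (2), its limit as $j\to\infty$ vanishes at $t=0$, and some component $J^l$ of the limit has nonzero $t$-derivative near $(x_0,0)$. Define $\tilde c$ by $J^l(x,\tilde c(x))=0$, using the implicit function theorem. For a focusing shift $c$, apply (D) in the variable $a$, uniformly in $x$. This gives $J(x,c(x))\approx0$, hence $c\approx\tilde c$.

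It follows that $X_2(p(x,a)+\tilde c(x))\approx\psi(x)$. Differentiate in $x$ and pair with $\xi_2^\flat$. Using (1) for both metrics, we obtain
$$(d\psi)^*\xi_2^\flat\approx\sigma+\beta,\qquad \sigma=\xi_1(p(x,a))^\flat,\quad\beta=d\tilde c .$$
Since $\psi\to\mathrm{id}$ in $C^\infty$, the dual metric $H$ of $\psi^*g_2$ is bounded and uniformly positive. We have $H(\sigma+\beta,\sigma+\beta)\approx1$. As $|\sigma|_{g_1}=1$, this reads
$$Q(\sigma,\sigma)+2H(\beta,\sigma)\approx0,\qquad Q=H-(1-H(\beta,\beta))\,g_1^{-1}.$$

If a quadratic form plus a linear form vanishes on an open subset of a sphere, it vanishes on the whole sphere by analyticity. Then both forms vanish, by parity. So for the limit metric at $x_0$, the values at finitely many $a$ determine the coefficients of both forms. This finite linear system stays uniformly injective for $x$ near $x_0$ and large $j$. Hence $Q\approx0$ and $\beta\approx0$, and therefore $H\approx g_1^{-1}$. ∎

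We shall prove the following for each type of data.

**Claim.** There are finitely many charts $p_\alpha$, small enough for Lemma 7, whose domains $V_\alpha$ cover $M$, such that:

* $0$ is a focusing shift in each chart;
* the maps $\psi_\alpha(x)=X_2(p_\alpha(x,0))$ satisfy $\psi_\alpha\approx\psi_\beta$ on $V_\alpha\cap V_\beta$.

The Claim implies the theorem. Indeed, $\psi_\alpha\to\mathrm{id}$ in $C^\infty$, and $\psi_\alpha$ fixes $V_\alpha\cap\Sigma$. Lemma 7 and (D) give $\psi_\alpha^*g_2\approx g_1$. Take a partition of unity $\chi_\alpha$ subordinate to the cover, and use the exponential map of $g$ to define
$$\Psi(x)=\exp_x\Big(\sum_\alpha\chi_\alpha(x)\exp_x^{-1}\psi_\alpha(x)\Big).$$
These maps fix $\Sigma$ and tend to the identity in $C^\infty$, so they are diffeomorphisms of $M$. Also $\Psi\approx\psi_\alpha$ on $V_\alpha$. By (D), $\Psi^*g_2\approx g_1$.

### 4.3. The Claim for broken scattering data

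By Lemma 5(a), $F_x\ne\emptyset$ for every $x\in M$. Call $(p_0,q_0)\in F_x^2$ *good* if $\xi(p_0)+\xi(q_0)\ne0$ and $f=0$ is the only solution of (3) for this pair.

The pairs that admit a solution $f\ne0$ form a $\sigma$-compact set. It has empty interior, by Lemma 6 with $I=\mathbb R\setminus\{0\}$ together with (F). The pairs with opposite directions form a closed nowhere dense set. So good pairs are residual in $F_x^2$, and pairwise good triples are residual in $F_x^3$. Call a pair *excellent* if it extends to such a triple. Excellent pairs are dense in $F_x^2$.

**Good pairs.** Take small charts $p=p(x,a)$ and $q=q(x,b)$ at the members of a good pair. For $x\in M^\circ$, the triple $[p,q]$ lies in $\mathcal B_1$ and has time less than $T_0$. So there are $\tilde p,\tilde q\in\hat\Omega_2$ such that $X_2(\tilde p)=X_2(\tilde q)$ and $[\tilde p,\tilde q]$ is within $\delta$ of $[p,q]$.

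Let $\tilde f$ be the time component of $\tilde p$ minus that of $p$. It is bounded, and
$$d\big(X_2(p+\tilde f),X_2(q-\tilde f)\big)=O(\delta).$$
Moreover, $\tilde f$ is uniformly as small as we wish once the charts are small and $j$ is large. Otherwise a limit would give a nonzero solution of (3) at $(p_0,q_0)$.

Choose a coordinate in which $\xi(p_0)+\xi(q_0)$ has a nonzero component. Let $f(x,a,b)$ be the small zero of that coordinate of $X_2(p+f)-X_2(q-f)$. By the implicit function theorem, $f$ is smooth, $f\to0$ in $C^\infty$, and $f-\tilde f=O(\delta)$. Thus
$$X_2(p+f)\approx X_2(q-f),$$
and by continuity this holds up to $\Sigma$.

By (D) we may repeat the derivation of (4). Since $b\mapsto q(x,b)$ is Legendrian, we get
$$\big(1+\xi_2(q-f)^\flat(\xi_2(p+f))\big)\,\partial_bf\approx0.$$
The first factor is bounded away from zero. So $\partial_bf\approx0$, and likewise $\partial_af\approx0$. With $c(x)=f(x,0,0)$ we conclude that
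$$X_2(p(x,a)+c(x))\approx X_2(q(x,b)-c(x)). \tag{7}$$
Thus $c$ is a focusing shift for $p$, and $-c$ is one for $q$. The functions of Lemma 7 therefore satisfy $\tilde c_p+\tilde c_q\approx0$.

**Excellent pairs.** For a pairwise good triple, with charts $p,q,r$, we get
$$\tilde c_p+\tilde c_q\approx0,\qquad\tilde c_p+\tilde c_r\approx0,\qquad\tilde c_q+\tilde c_r\approx0.$$
So all three functions are $\approx0$. For an excellent pair, (7) becomes
$$X_2(p(x,a))\approx X_2(q(x,b)). \tag{8}$$

In particular, every point of $M$ lies in the domain of a chart in which $0$ is a focusing shift. Choose a finite subcover.

Let $x_*\in V_\alpha\cap V_\beta$. The limits of $p_\alpha(x_*,\cdot)$ and $p_\beta(x_*,\cdot)$ parametrize open subsets of $F_{x_*}$. By density, some parameters $a',b'$ give an excellent pair. Apply (8) to the two charts recentred at this pair. Near $x_*$ we obtain
$$\psi_\alpha(x)\approx X_2(p_\alpha(x,a'))\approx X_2(p_\beta(x,b'))\approx\psi_\beta(x).$$
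This proves the Claim.

### 4.4. The Claim for difference data

By the definition of $\delta_D$, for each $x\in M$ we can choose $y=y(x)\in M$ and $c=c(x)\in\mathbb R$ with
$$|r_y^2-r_x^1-c|\le\delta\quad\text{on }\Sigma. \tag{9}$$
The difference map of $g$ is injective and $M$ is compact. Hence $d(x,y)\to0$ and $c\to0$ uniformly.

Write $h=h(x)=d(x,\Sigma)$. We first show that for some constant $R$,
$$d(x,y)\le h/20+R\delta\qquad\text{for all }x. \tag{10}$$
If not, then along a subsequence there are points $x$ for which $\rho=d(x,y)$ satisfies $h<20\rho$ and $\delta/\rho\to0$. Rescale distances by $1/\rho$ about a boundary point nearest to $x$. Both rescaled metrics converge to the same Euclidean half-space.

In the limit, (9) gives points $x,y$ of the half-space, at distance one, such that $|y-z|-|x-z|$ is constant on the boundary hyperplane. Let $z\to\infty$ in pairs of opposite directions. This shows that the constant is zero and that $x,y$ have the same horizontal part. Then their heights agree too, a contradiction. This proves (10).

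Let $x_0\in M$, let $z_0$ be a nearest boundary point, and take a small chart at $(z_0,0,h(x_0))\in G$. We show that
$$X_2(p(x,a)+c(x))\approx y(x). \tag{11}$$
Write $p(x,a)=(z,\eta,s)$. Where the distance functions are smooth and realized by the transversal geodesics under consideration, the first variation formula gives
$$p(x,a)=\big(z,-dr_x^1(z),r_x^1(z)\big),\qquad y=X_2\big(z,-dr_y^2(z),r_y^2(z)\big). \tag{12}$$

*Case $x_0\in M^\circ$.* The conclusion of Lemma 5(a), and transversality to $\Sigma$, persist under small changes of the endpoints and the metric. So $r_x^1$ and $r_y^2$ are $C^\infty$-bounded on a fixed neighbourhood of $z_0$, and (12) holds. By (9) and (D), $dr_y^2\approx dr_x^1$. Now (9) and (12) give (11).

*Case $x_0\in\Sigma$.* In a small chart the geodesics are short and almost normal, so $s\le2h$ and $d(x,z)\le2h$.

If $h\le20R\delta$, then $s$, $d(x,z)$ and $d(x,y)$ are $O(\delta)$. So is $c$, by (9) evaluated at $z$. Both sides of (11) are then within $O(\delta)$ of $z$.

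If $h>20R\delta$, then $d(x,y)\le h/10$ by (10). For $x'\in\{x,y\}$ and $z'\in\Sigma$ within distance $h$ of $z$, we have $d(x',z')\le4h(x')$. If the chart is small, the short $g_i$-geodesic of $N$ from $z'$ to $x'$ therefore has inward normal velocity at least $1/5$ throughout. It lies in $M$, so it realizes the distance in $M$, and (12) holds.

The squared distances of $N$ are $C^\infty$-bounded near the diagonal. Hence on this boundary ball of radius $h$, the $k$-th derivatives of $r_x^1$ and $r_y^2$ are $O(h^{1-k})$. Rescale the ball to unit size and apply interpolation to $(r_y^2-r_x^1-c)/h$. This gives
$$|dr_y^2(z)-dr_x^1(z)|\le C_\vartheta(\delta/h)^\vartheta\qquad(0<\vartheta<1).$$
Both covectors stay in a compact subset of the open unit ball. There $\partial_\eta X_2=O(h)$ at times $O(h)$, since $X_2(z,\eta,0)=z$. By (12), the error in (11) is
$$O(\delta+h^{1-\vartheta}\delta^\vartheta)=O(\delta^\vartheta).$$
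This proves (11).

By (11), $c$ is a focusing shift in each of these charts. By Lemma 7, its oscillation on a neighbourhood of each point is $\approx0$. On $\Sigma$ we have $c=O(\delta)$, as shown above. Since $M$ is compact and connected, $c\approx0$ on $M$.

So $0$ is a focusing shift in each chart, and $\psi_\alpha\approx y\approx\psi_\beta$ on overlaps. A finite subcover gives the Claim. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

Let $M=[-1,1]\times(\mathbb R/2\pi\mathbb Z)^{n-1}$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$. For small $\varepsilon>0$ and $0<\rho<1/2$ put
$$g_1=dr^2+|d\phi|^2,\qquad g_2=dr^2+u(r)^2|d\phi|^2,\qquad u(r)=1-\varepsilon\chi(r/\rho).$$
We show that
$$\max(\delta_R,\delta_D,\delta_B)\le C_0\,\varepsilon\rho,\qquad d_{GH}\ge\varepsilon. \tag{13}$$

**The data.** Let $L$ exceed $T_0$ and both diameters. The geodesic with initial data $(z,\eta)$ satisfies
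$$\dot r^2=1-|\eta|^2/u^2,\qquad\dot\phi=\eta/u^2,$$
with $u$ replaced by $1$ for $g_1$. If it reaches the strip $|r|\le\rho$ within time $L$, then $1-|\eta|^2\ge(2L)^{-2}$. For small $\varepsilon$ it therefore crosses the strip with $|\dot r|$ bounded below, in either metric.

Use $r$ as the parameter. The derivatives of time and of $\phi$ for the two metrics differ by $O(\varepsilon)$ in the strip and agree outside it. Translations in $\phi$ are isometries of both metrics. Hence, if $X_1(z,\eta,s)=x$ along a segment in $M$ with $s\le L$, then
$$X_2(z',\eta,s')=x\quad\text{for some }z',s'\text{ with }|z-z'|+|s-s'|=O(\varepsilon\rho).$$
The same holds with the metrics exchanged. This bounds $\delta_B$. It also bounds $\delta_R$, and so $\delta_D$, because every shortest path from a boundary point is either such a segment or lies in $\Sigma$.

**The spaces.** Take three equally spaced points on a $\phi_1$-circle in $\{r=0\}$. Their mutual $g_2$-distances equal $\ell=2\pi(1-\varepsilon)/3$. Since $g_2\ge(1-\varepsilon)^2d\phi_1^2$, every point of $M$ has $g_2$-distance at least $\ell$ from one of them.

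If $d_{GH}<\varepsilon$, there is a correspondence of distortion less than $2\varepsilon$. The three corresponding points of $(M,g_1)$ have mutual distances less than $\ell+2\varepsilon<2\pi/3$. Their geodesic triangle has perimeter less than $2\pi$, so it lifts to a Euclidean triangle. The midpoint of its longest side is within $\pi/\sqrt3$ of all three vertices. Transferring this point back gives $\ell\le\pi/\sqrt3+2\varepsilon$, which is false for small $\varepsilon$. This proves (13).

Now take $\varepsilon=\rho^k$. The metrics are bounded in $C^k$ as $\rho\to0$, and (13) excludes every exponent above $k/(k+1)$.

Finally, given $\omega$, choose for each $k$ a number $\rho_k<1/(2k)$ so small that (13) applies and $k\,\omega(C_0\rho_k^{k+1})<\rho_k^k$. The resulting metrics converge to $g_1$ in $C^\infty$. Together with $g_1$ they form the required compact set. ∎

## 6. Proof of Theorem 4

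The inequality $d_{GH}\le\delta_R$ for simple metrics is [ILS, Theorem 9]. We use two standard facts, which hold uniformly on a compact set of simple metrics.

* The metrics extend to simple metrics on a slightly larger disc $M'$, on which the maps $\exp_y^{-1}$ are uniformly Lipschitz.
* The length of $\gamma_v$ in $M$ is at most $C\mu(v)$, where $\mu(z,\eta)=\sqrt{1-|\eta|^2}$.

Let $\delta>\delta_B$. As $\delta_R$ is bounded, we may assume $\delta$ is small. Fix $x\in M^\circ$, and let $y$ attain
$$\kappa=\min_{y\in M}\max_{z\in\Sigma}\big(r_y^2(z)-r_x^1(z)\big).$$
We claim that $\kappa\le C\delta$. Assume $\kappa>0$, and call $z$ *active* if it attains the maximum for this $y$.

The point $y$ is interior. Otherwise $z=y$ is not active, and by strict convexity moving $y$ along the inward normal decreases all active distances to first order. This contradicts minimality.

Choose an active $z$, and let $\xi$ be the direction in which the $g_2$-geodesic from $z$ arrives at $y$. Some active $z'$ has an arrival direction $\zeta$ with $\langle\xi,\zeta\rangle\le0$. Otherwise moving $y$ in the direction $-\xi$ would decrease the maximum.

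At active points $dr_y^2=dr_x^1$. Put $v=(z,-dr_x^1(z))$ and $s=r_x^1(z)$, and define $w,t$ likewise at $z'$. Then
$$X_1(v,s)=X_1(w,t)=x,\qquad X_2(v,s+\kappa)=X_2(w,t+\kappa)=y.$$
Since $(v,w,s+t)\in\mathcal B_1$ and $s+t<T_0$, there are $(\tilde v,\tilde s),(\tilde w,\tilde t)\in\Omega_2$ with a common endpoint whose triple is within $\delta$ of $(v,w,s+t)$.

Compute $\mu$ with $g_2$. For $0\le u\le\tilde s\le C\mu(\tilde v)$ we have
$$d_2\big(X_2(v,u),X_2(\tilde v,u)\big)\le C\big(\delta+u|\mu(v)-\mu(\tilde v)|\big)\le C\big(\delta+|\mu(v)^2-\mu(\tilde v)^2|\big)\le C\delta,$$
with distances taken in the extension. The same holds for $w$. So the $g_2$-geodesics of $v$ and $w$ stay in $M'$ up to the times $\tilde s$ and $\tilde t$, and end within $C\delta$ of each other. Applying $\exp_y^{-1}$ gives
$$|(\tilde s-s-\kappa)\xi-(\tilde t-t-\kappa)\zeta|\le C\delta.$$
Taking the inner product with $\xi-\zeta$ yields
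$$|\tilde s+\tilde t-s-t-2\kappa|\,(1-\langle\xi,\zeta\rangle)\le C\delta.$$
The second factor is at least one, and $|\tilde s+\tilde t-s-t|\le\delta$. This proves the claim.

By continuity, for every $x\in M$ there is $y$ with $r_y^2\le r_x^1+C\delta$. By symmetry there is then $x'$ with
$$r_{x'}^1\le r_y^2+C\delta\le r_x^1+2C\delta.$$
Given $z\in\Sigma$, prolong the $g_1$-geodesic from $z$ through $x$ to its other endpoint $z'$. It minimizes, so
$$r_{x'}^1(z)\ge d_1(z,z')-r_{x'}^1(z')\ge r_x^1(z)-2C\delta.$$
Hence $\|r_y^2-r_x^1\|_\infty\le3C\delta$. Exchanging the metrics and letting $\delta\downarrow\delta_B$ gives $\delta_R\le3C\delta_B$. ∎
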